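\documentclass[11pt,oneside]{amsart}

\usepackage[margin=1in, letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\PSD}{\mathbf{PSD}}
\newcommand{\Seg}{\mathbf{Seg}_2}
\newcommand{\Unit}{\mathbf{Unit}}
\newcommand{\Pair}{\mathbf{Pair}}
\newcommand{\op}{\mathrm{op}}
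\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\iso}{iso}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

\title[CGW categories and their quotients]{CGW categories and their quotients among pointed stable double Segal spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that CGW categories form a full subcategory of the $\infty$-category of pointed stable double Segal spaces, cut out by three independent, homotopy invariant conditions on objects and horizontal morphisms. We then prove that every pointed stable double Segal space is the quotient of a CGW category by a class of acyclic objects, and that passing to the quotient is an equivalence of homotopy theories. One of the three conditions, taken alone, characterizes the quotients by Serre subcategories.
\end{abstract}

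\maketitle

\tableofcontents

\section{Introduction}

The CGW categories of Campbell and Zakharevich \cite{CZ} are double categories with enough kernels and cokernels to support algebraic $K$-theory. Exact categories, finite sets, and varieties all provide examples. A homotopical framework with the same purpose is given by the pointed stable double Segal spaces of Bergner, Osorno, Ozornova, Rovelli, and Scheimbauer \cite{BOORS21}. The $S_\bullet$-construction identifies these with the reduced 2-Segal spaces of \cite{DK,GKT1}.

Bergner, Shapiro, and Zakharevich \cite{BSZ} compared the two frameworks. To a double category $\D$ with shared isomorphisms they attach a bisimplicial space $N^\square\D$, its classifying diagram. Their main theorem says that $N^\square\D$ is a pointed stable double Segal space when $\D$ is a CGW category, and that the converse holds provided that the horizontal morphisms of $\D$ are monic and its vertical morphisms are epic.

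This converse applies to a double Segal space that is already isomorphic to the classifying diagram of a strict double category. That hypothesis is expressed in \cite{BSZ} by strict lifting properties, and it is not invariant under equivalence. Our first goal is to remove it, and to compare morphisms as well as objects. Our second goal is to describe all the remaining pointed stable double Segal spaces in terms of CGW categories.

\subsection{Recognition up to equivalence}

Write $\PSD$ for the $\infty$-category of pointed stable double Segal spaces. An object $Y$ has a space of objects $Y_{0,0}$, a zero object $0$, and a Segal space $Y_{\bullet,0}$ of horizontal morphisms. Consider the following conditions.
\begin{itemize}
\item[(C1)] The space $Y_{0,0}$ is a 1-type.
\item[(C2)] The space of all horizontal morphisms with target $0$ is contractible.
\item[(C3)] Every horizontal morphism is a monomorphism in $Y_{\bullet,0}$.
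\end{itemize}

\begin{theorem}\label{mainA}
The classifying diagram is a fully faithful functor from the $(2,1)$-category of CGW categories to $\PSD$. A pointed stable double Segal space lies in its essential image if and only if it satisfies \textup{(C1)}, \textup{(C2)}, and \textup{(C3)}. None of these conditions follows from the other two.
\end{theorem}

Nothing is assumed here about vertical morphisms, squares, or shared isomorphisms, and the strict double category is part of the conclusion. It also follows that in the theorem of \cite{BSZ} each of the two hypotheses ``monic'' and ``epic'' implies the other.

\subsection{Quotients of CGW categories}

By a \emph{CGW pair} we mean a CGW category $\D$ with a full double subcategory $\A$ that contains $0$ and has the two-out-of-three property for exact sequences. This is the notion of acyclicity structure used by Sarazola and Shapiro \cite{SS}. The pair is a \emph{Serre pair} if $\A$ is also closed under subobjects and quotient objects. The \emph{quotient} $\D/\A$ is the cofiber of $N^\square\A\to N^\square\D$ in $\PSD$. We call a functor a \emph{localization} if it exhibits its target as the $\infty$-categorical localization of its source at the morphisms that it inverts.

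\begin{theorem}\label{mainB}
\leavevmode
\begin{enumerate}
\item The functor $(\D,\A)\mapsto\D/\A$, from the ordinary category of CGW pairs to $\PSD$, is a localization. In particular, every pointed stable double Segal space is a quotient $\D/\A$.
\item A pointed stable double Segal space is the quotient of a Serre pair if and only if it satisfies \textup{(C2)}. The functor from Serre pairs to this full subcategory of $\PSD$ is again a localization.
\end{enumerate}
\end{theorem}

Thus CGW categories, together with a set of acyclic objects, recover the entire homotopy theory of reduced 2-Segal spaces. One can moreover take $\A$ to have trivial $K$-theory, and $\D$ to have no nonidentity isomorphisms and only finitely many subobjects of each object (Corollary~\ref{Kres}).

\subsection{Related work}

Apart from \cite{BSZ}, the closest earlier result is the theorem of Calle and Sarazola that isostable squares categories give rise to 2-Segal spaces \cite{CS}. Our proof of Theorem~\ref{mainA} uses the intervals of G\'alvez-Carrillo, Kock, and Tonks \cite{GKT3}, and finds the strict double category among the commutative squares of a $Q$-construction. The latter idea is that of the comparison between double categories and factorization systems due to \v{S}t\v{e}p\'an \cite{Stepan} and Juran \cite{Juran}. Full faithfulness follows Rezk's argument for categories \cite{Rezk}.

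Theorem~\ref{mainB} is modeled on the theorem of Barwick and Kan that relative categories present $\infty$-categories \cite{BK}. Its proof uses Thomason's homotopy colimit theorem \cite{Thomason} and the study of degeneracy maps in \cite{GKT2}. Two further difficulties arise in our setting. We must collapse all objects of a category to a point without changing its classification diagram, and we must arrange the two-out-of-three property even when the zero object of the quotient has automorphisms.

\subsection{Outline of the paper}

Section~\ref{background} fixes definitions and states the results that we quote about 2-Segal spaces. We prove Theorem~\ref{mainA} in Section~\ref{recognition}. In Section~\ref{marked} we express the quotient of a CGW pair by means of a classification diagram, and in Section~\ref{resolution} we construct CGW pairs with prescribed classification diagram. Theorem~\ref{mainB} is proved in Section~\ref{quotients}, and Section~\ref{Ktheory} gives the consequences for $K$-theory.

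\section{CGW categories and 2-Segal spaces}\label{background}

Limits, colimits, and fibers of spaces are meant in the homotopical sense unless we call them strict, and equivalences of diagrams are levelwise. A \emph{monomorphism} of spaces is an inclusion of components. A morphism $g$ of a Segal space is a monomorphism if postcomposition with $g$ is a monomorphism on all mapping spaces.

We regard groupoids as spaces, identify categories with their nerves, and regard simplicial sets as discrete simplicial spaces, except where they serve as models for spaces. We write $|X|$ for the realization of a simplicial space, $\star$ for the join of posets, and $N\C$ for Rezk's classifying diagram, given by $(N\C)_n=\iso\C^{[n]}$.

\subsection{CGW categories and their classifying diagrams}

Our definitions follow \cite[\S4.1 and \S5.3]{BSZ}. We use the direction convention called ``reverse'' there, and drop that word.

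\begin{definition}
A double category has \emph{shared isomorphisms} if there is an identity-on-objects isomorphism $\varphi$ from its groupoid of horizontal isomorphisms to its groupoid of vertical isomorphisms with the following property. A boundary with top $f$, bottom $g$, left side $\varphi(h)$, and right side $\varphi(k)$ bounds a square if and only if $kf=gh$, in which case the square is unique; and the same holds with the two directions exchanged.
\end{definition}

Note that $\varphi(h)$ is the only vertical isomorphism that is the left side of a square with top $h$ and identities on the other two sides. Hence $\varphi$ is unique and is preserved by double functors. We use it to identify the two kinds of isomorphisms.

\begin{definition}
A \emph{CGW category} is a small double category with shared isomorphisms such that:
\begin{itemize}
\item[(M)] horizontal morphisms are monic and vertical morphisms are epic;
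\item[(Z)] there is a \emph{zero object} $0$, initial horizontally and terminal vertically;
\item[(K)] every span $C\twoheadleftarrow A\rightarrowtail B$ and every cospan $C\rightarrowtail D\twoheadleftarrow B$ has a \emph{filler}
\[\begin{tikzcd}
A \rar[tail] \dar[two heads] \ar[phantom]{dr}{\square} & B \dar[two heads]\\
C \rar[tail] & D,
\end{tikzcd}\]
unique up to a unique isomorphism fixing the three given objects.
\end{itemize}
A square with $C=0$ is called an \emph{exact sequence} $A\rightarrowtail B\twoheadrightarrow D$.
\end{definition}

Two squares with the same boundary differ by an automorphism of $A$, which is the identity by (M). So a CGW category is \emph{simple}: squares are determined by their boundaries. CGW categories, double functors preserving zero objects, and natural isomorphisms form a $(2,1)$-category.

The \emph{classifying diagram} $N^\square\D$ has in bidegree $(m,n)$ the groupoid of grids in $\D$ with $m$ horizontal and $n$ vertical steps, and natural isomorphisms between them. Taking sets of objects gives the double nerve $\nu\D$.

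\begin{definition}
A \emph{pointed stable double Segal space} is a bisimplicial space $Y$ with a base point $0\in Y_{0,0}$ such that all rows and columns are Segal spaces, $0$ is initial in $Y_{\bullet,0}$ and terminal in $Y_{0,\bullet}$, and the maps from $Y_{1,1}$ to the spaces of spans and of cospans are equivalences.
\end{definition}

A base point is the same as a contractible augmentation in the sense of \cite{BOORS21,BSZ}. For $N^\square\D$ the augmentation is the contractible groupoid of zero objects. The second half of the next lemma is due to \cite{BSZ}; we include a proof because we need the first half.

\begin{lemma}\label{transport}
Let $\D$ be a simple double category with shared isomorphisms. Then $N^\square\D$ is Reedy fibrant, and its rows and columns are Segal spaces. It is a pointed stable double Segal space with base point $z$ if and only if $z$ is a zero object and \textup{(K)} holds.
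\end{lemma}

\begin{proof}
For a bisimplicial set $E$, the strict mapping space from $E$ to $N^\square\D$ is the groupoid of maps $f\colon E\to\nu\D$ and natural isomorphisms. Choose an isomorphism out of $f(x)$ for each vertex $x$ of $E$. Conjugating by these isomorphisms produces a new map $E\to\nu\D$, since the conjugate of a square is obtained by pasting squares with invertible vertical sides to its top and bottom. We call this operation \emph{transport}.

A choice of isomorphisms on a subobject of $E$ can be extended by identities. Hence restriction to a subobject is an isofibration of groupoids, which proves Reedy fibrancy. The strict Segal conditions therefore imply the homotopical ones. The mapping spaces of the zeroth row and column are the sets of horizontal and vertical morphisms, which gives the condition on $z$. Finally, the isofibration from squares to spans, or to cospans, is an equivalence exactly when its strict fibers are contractible groupoids, and this is (K).
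\end{proof}

\subsection{The $S_\bullet$-construction}

A simplicial or semisimplicial space $X$ is \emph{2-Segal} if the maps
\begin{equation}\label{twosegal}
X_n\longrightarrow X_{\{i,\dots,j\}}\times_{X_{\{i,j\}}}X_{\{0,\dots,i,j,\dots,n\}},\qquad 0\le i<j\le n,
\end{equation}
are equivalences, and \emph{reduced} if $X_0$ is contractible. Segal spaces are 2-Segal. Let $\Seg$ be the $\infty$-category of reduced 2-Segal simplicial spaces. It is defined by a set of locality conditions, so its inclusion into simplicial spaces has a left adjoint $L$. The point is a zero object of $\Seg$, and $L$ sends every constant simplicial space to it.

For a simplicial space $X$, put $(PX)_{m,n}=X([n]\star[m])$. A 2-simplex $x$ of $X$ is then both a horizontal morphism $x_{01}\rightarrowtail x_{02}$ and a vertical morphism $x_{02}\twoheadrightarrow x_{12}$ of $PX$. We use the following known results.

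\begin{theorem}\label{known}
\leavevmode
\begin{enumerate}
\item \textup{(\cite[\S6 and Proposition~7.5]{BOORS21}; see also \cite{KM}.)} The functor $P\colon\Seg\to\PSD$ is an equivalence. Its inverse is $S_\bullet$, where $S_nY$ is the space of maps $P\Delta[n]\to Y$ that take all degenerate edges of $\Delta[n]$ to $0$.
\item \textup{(\cite{BOORS18}.)} The same functors give an equivalence between reduced 2-Segal sets and double categories with a chosen zero object in which every span and every cospan has exactly one filler.
\item \textup{(\cite{BOORS20}.)} If $X$ is 2-Segal, then $[k]\mapsto X([k]^\op\star[k])$ is a Segal space.
\item \textup{(\cite{FGKPW}.)} Every 2-Segal space $X$ is \emph{unital}: for a surjection $[n]\to[p]$ with fibers $F_0,\dots,F_p$, the map $X_p\to X_n\times_{\prod_jX_{F_j}}X_0^{p+1}$ is an equivalence.
\end{enumerate}
\end{theorem}

Let $\D$ be a CGW category with a chosen zero object. By Lemma~\ref{transport}, $S_\bullet N^\square\D$ can be computed strictly. We write $S_\bullet\D$ for the resulting simplicial groupoid of staircase diagrams, and $s_\bullet\D$ for its simplicial set of objects. The latter has one vertex, its edges are the objects of $\D$, and its 2-simplices are the exact sequences. As $P$ preserves colimits, a map of simplicial sets $M\to s_\bullet\D$ is the same as a map $PM\to\nu\D$ taking the degenerate edges of $M$ to $0$.

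\section{Recognition of CGW categories}\label{recognition}

In this section we prove Theorem~\ref{mainA}. We first restate (C1)--(C3) in a form that is symmetric in the two directions, and then use this form to build a strict double category. Throughout, $Y=PX$ for a reduced 2-Segal space $X$.

\subsection{Slices and intervals}

The \emph{slice} $H_{/c}$ of a Segal space $H$ has as its $k$th space the fiber over $c$ of the last vertex map $H([k]\star[0])\to H_0$. We say that a simplicial space \emph{is a poset} if it is equivalent to the nerve of one.

\begin{lemma}\label{slices}
A Segal space $H$ is equivalent to $N\C$, for a category $\C$ whose morphisms are all monic, if and only if $H_0$ is a 1-type and every slice of $H$ is a poset.
\end{lemma}

\begin{proof}
If all morphisms of $\C$ are monic, then $\C_{/c}$ is equivalent to a poset, and $(N\C)_{/c}\simeq N(\C_{/c})$.

Conversely, the mapping space $H(b,c)$ is a fiber of the map from the set $(H_{/c})_0$ to the 1-type $H_0$, so it is discrete. The space of morphisms in $H_{/c}$ from $f\colon a\to c$ to $g\colon b\to c$ is the fiber of $g_*\colon H(a,b)\to H(a,c)$ over $f$. It has at most one element, so $g$ is monic. If $g$ is an equivalence, then $g$ and $\id_c$ are isomorphic, and hence equal, in the poset $H_{/c}$. Thus the target map from the space of equivalences to $H_0$ has contractible fibers, and $H$ is complete. A complete Segal space with discrete mapping spaces is equivalent to the classifying diagram of its homotopy category \cite[\S7]{Rezk}.
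\end{proof}

The \emph{long edge} of an $n$-simplex is its edge $\{0,n\}$. For $e\in X_1$, the \emph{interval} $I(e)$ is the simplicial space whose $k$th space is the fiber over $e$ of the long edge map $X([0]\star[k]\star[0])\to X_1$. Let $Q$ be the Segal space with $Q_k=X([k]^\op\star[k])$. Directly from the definitions,
\begin{equation}\label{threeslices}
(Y_{\bullet,0})_{/e}=I(e),\qquad (Y_{0,\bullet}^\op)_{/e}=I(e)^\op,\qquad (Q_{/e})_k=I(e)([k]^\op\star[k]).
\end{equation}

\begin{lemma}\label{zeromono}
If $Y$ satisfies \textup{(C2)}, then $s_0\colon X_0\to X_1$ is a monomorphism.
\end{lemma}

\begin{proof}
Condition (C2) says that $I(0)_0$ is contractible. The fiber over $0$ of the source map $I(0)_0\to X_1$ is therefore the loop space of $X_1$ at $0$. It is also the space of horizontal morphisms from $0$ to $0$, which is contractible since $0$ is initial.
\end{proof}

\begin{proposition}\label{conditions}
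The following are equivalent.
\begin{enumerate}
\item $Y$ satisfies \textup{(C1)}, \textup{(C2)}, and \textup{(C3)}.
\item $Y_{\bullet,0}\simeq N\C$ for a category $\C$ whose morphisms are all monic.
\item $Y_{0,\bullet}\simeq N\C$ for a category $\C$ whose morphisms are all epic.
\item $X_1$ is a 1-type and every interval of $X$ is a poset.
\end{enumerate}
\end{proposition}

\begin{proof}
Lemma~\ref{slices} and \eqref{threeslices} show that (2), (3), and (4) are equivalent. Statement (2) implies (1), because a monomorphism with initial target is invertible.

Assume (1), and put $H=Y_{\bullet,0}$. By Lemma~\ref{zeromono} and unitality, the degeneracy $H_0\to H_1$, which is $s_1\colon X_1\to X_2$, is the inclusion of those 2-simplices whose edge $\{1,2\}$ lies in the component of $0$. Let $f\colon a\to b$ be an equivalence in $H$. A left inverse gives a 3-simplex $x$ with $x_{012}\simeq f$ and $x_{013}\simeq s_1a$. Then $x_{13}\simeq0$, so $x_{123}$ is a horizontal morphism from $x_{12}$ to $0$. By (C2) we have $x_{12}\simeq0$, so $f$ is in the image of the degeneracy. Hence $H$ is complete, and so are its slices. By (C3) the mapping spaces of the slices are empty or contractible. Thus the slices are posets, and (4) holds.
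\end{proof}

\subsection{Constructing the double category}

\begin{proposition}\label{rectify}
If $Y$ satisfies the conditions of Proposition~\ref{conditions}, then $Y\simeq N^\square\D$ for a CGW category $\D$.
\end{proposition}

\begin{proof}
By \eqref{threeslices}, the slice $Q_{/e}$ is the poset of closed subintervals of the poset $I(e)$. Lemma~\ref{slices} therefore gives $Q\simeq N\Q$ for a category $\Q$ whose morphisms are all monic.

Let $Z_{m,n}=X([n]^\op\star[m])$, so that $Z$ is $Y$ with its vertical direction reversed, and $Q$ is the diagonal of $Z$. The right adjoint of the diagonal functor provides a unit map
\[\eta_{m,n}\colon Z_{m,n}\longrightarrow\Map(\Delta[m]\times\Delta[n],Q)\simeq\iso\Q^{[m]\times[n]},\]
which is an equivalence for $m=n=0$. We claim that every $\eta_{m,n}$ is a monomorphism.

Both sides are Segal in each variable, and a limit of monomorphisms is a monomorphism, so we may assume $m,n\le1$. Regard both sides as spaces over $X_1$ by evaluating at the last vertex $(m,n)$. On the left this is the long edge map, whose fibers are discrete by Proposition~\ref{conditions}(4). The fibers on the right are also discrete: as the morphisms of $\Q$ are monic, an automorphism of a diagram is determined by its component at the last vertex. Now compose $\eta_{m,n}$ with restriction to the edge from $(0,0)$ to $(m,n)$. The result is the iterated degeneracy $Z_{m,n}\to Z_{1,1}=Q_1$, and an iterated face map is a left inverse to it over $X_1$. So on each fiber $\eta_{m,n}$ is a map of sets with a left inverse. This proves the claim.

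Let $Z'_{m,n}\subseteq\iso\Q^{[m]\times[n]}$ be the essential image of $\eta_{m,n}$. These full subgroupoids are closed under isomorphism and under the bisimplicial operators, so they form a strict bisimplicial groupoid $Z'\simeq Z$. By the Segal conditions, a diagram belongs to $Z'$ if and only if its elementary edges and squares do. Hence the objects of $Z'$ form the double nerve of a double subcategory $\D'$ of the double category of commutative squares in $\Q$.

Every isomorphism of $\Q$ is isomorphic as an arrow to an identity, so it is both a horizontal and a vertical morphism of $\D'$. Similarly, a commutative square with boundary in $\D'$ and two opposite sides invertible is isomorphic to an identity square, so it belongs to $\D'$. Thus $\D'$ is simple, has shared isomorphisms, and satisfies $N^\square\D'=Z'$.

Let $\D$ be obtained from $\D'$ by reversing the vertical morphisms, with $\varphi(h)=h^{-1}$. Then $N^\square\D\simeq Y$. Axiom (M) holds because the morphisms of $\Q$ are monic, and (Z) and (K) hold by Lemma~\ref{transport}.
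\end{proof}

\subsection{Maps between classifying diagrams}

\begin{proposition}\label{ff}
For CGW categories $\D$ and $\D'$, the space of maps $N^\square\D\to N^\square\D'$ in $\PSD$ is the groupoid of double functors $\D\to\D'$ preserving zero objects, and natural isomorphisms.
\end{proposition}

\begin{proof}
First ignore base points. Every bisimplicial diagram of simplicial sets is Reedy cofibrant, so by Lemma~\ref{transport} we may use the strict mapping space. A vertex is a compatible family of functors $F_{m,n}$ between groupoids of grids. On objects this is a map of double nerves, that is, a double functor $F$. On morphisms the family is determined by $F_{0,0}$, since an isomorphism of grids is determined by its components. For an isomorphism $h$ of $\D$, applying $F_{1,0}$ to the morphism $(\id,h)\colon\id\to h$ shows that $F_{0,0}(h)=F(h)$. Conversely, every double functor preserves $\varphi$ and so defines such a family.

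A $k$-simplex is a string of $k$ compatible families of natural isomorphisms. Each family is determined by its components at the objects of $\D$, and the only condition on these is naturality for horizontal and vertical morphisms. So the unpointed mapping space is the groupoid of all double functors. The zero objects form a contractible component of $(N^\square\D')_{0,0}$, so the pointed maps form the full subgroupoid in the statement.
\end{proof}

\begin{example}\label{independent}
The bar construction of a topological monoid is a reduced 2-Segal space, in which $I(e)$ is the Segal space of factorizations of $e$.
\begin{itemize}
\item For the free monoid on the space $S^2$, the interval of a word of length $n$ is $[n]$. Only (C1) fails.
\item For a nontrivial discrete group, every horizontal morphism is an equivalence, and $I(0)_0$ is the group itself. Only (C2) fails.
\item For the monoid $\{1,u\}$ with $u^2=u$, the object $u$ has a nonidentity idempotent endomorphism. Only (C3) fails.
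\end{itemize}
\end{example}

\begin{proof}[Proof of Theorem~\ref{mainA}]
The classifying diagram of a CGW category satisfies statement (2) of Proposition~\ref{conditions}, and hence (C1)--(C3). The remaining assertions are Propositions~\ref{rectify} and~\ref{ff} and Example~\ref{independent}.
\end{proof}

\begin{corollary}
Let $\D$ be a double category with shared isomorphisms such that $N^\square\D$ is a pointed stable double Segal space. Then all horizontal morphisms are monic if and only if all vertical morphisms are epic, and in that case $\D$ is a CGW category.
\end{corollary}

\begin{proof}
The zeroth row and column of $N^\square\D$ are the classifying diagrams of the horizontal and vertical categories. Apply Proposition~\ref{conditions}, and then the theorem of \cite{BSZ} recalled in the introduction.
\end{proof}

We can also phrase the result in terms of three homotopical lifting properties. Let $\Lambda\subseteq\Delta[3]$ be the union of the faces $\{0,1,3\}$ and $\{0,2,3\}$.

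\begin{corollary}
The functor $S_\bullet$ identifies the $(2,1)$-category of CGW categories with the full subcategory of $\Seg$ of objects that are local for the maps
\[S^2\times\Delta[1]\to\Delta[1],\qquad \Delta[2]/\Delta\{0,2\}\to\Delta[0],\qquad \Delta[3]\cup_\Lambda\Delta[3]\to\Delta[3],\]
where $S^2$ is a constant simplicial space. In particular, it is presentable and is reflective in $\PSD$.
\end{corollary}

\begin{proof}
Locality for the first two maps is (C1) and (C2). Locality for the third says that $X_3\to\Map(\Lambda,X)$ is a monomorphism. The fibers of this map are the mapping spaces of the slices of $Y_{\bullet,0}$, so this is (C3).
\end{proof}

\section{Quotients and classification diagrams}\label{marked}

We now turn to Theorem~\ref{mainB}. The aim of this section is to replace the cofiber defining $\D/\A$ by an explicit simplicial space.

\subsection{Marked simplicial sets}

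A \emph{marked simplicial set} $M$ has a set of marked edges that contains the degenerate ones. The superscripts $\flat$ and $\sharp$ denote the minimal and maximal markings, and $M_w\subseteq M$ consists of the simplices all of whose edges are marked. For marked categories and posets we require the marked morphisms to be closed under composition. A marking has the \emph{two-out-of-three property} if no 2-simplex has exactly two of its three edges marked. It is \emph{Serre} if, in addition, every 2-simplex with marked long edge lies in $M_w$.

Let $\Map^\sharp(B,M)$ be the simplicial set whose $k$-simplices are the marked maps $B\times[k]^\sharp\to M$. The \emph{classification diagram} of $M$ \cite{Rezk,Arakawa} is the simplicial space
\[R(M)_n=\Map^\sharp([n]^\flat,M).\]
Taking vertices gives a map $M\to R(M)$. We have $R(M)_0=|M_w|$, and $R(M_w)$ is equivalent to the constant simplicial space with this value.

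A marked map $M\times[1]^\sharp\to M'$ is called a \emph{marked homotopy}. It restricts to $M_w$, and it induces simplicial homotopies in either variable of $\Map^\sharp$. For example, call $O=[k_0]^\sharp\star\dots\star[k_p]^\sharp$ a \emph{block order}, where only the edges within a block are marked. The collapse map $O\to[p]^\flat$ is a marked homotopy equivalence, with inverse selecting the least element of each block.

\begin{definition}
A simplicial space $X$ is \emph{strongly unital} if $s_0\colon X_0\to X_1$ is a monomorphism, whose image we call the \emph{null} edges, and each $s_j\colon X_n\to X_{n+1}$ is a monomorphism with image the simplices whose edge $\{j,j+1\}$ is null. It is \emph{split} if, in addition, all edges of a 2-simplex are null whenever its long edge is.
\end{definition}

Strongly unital simplicial spaces are called complete and stiff in \cite{GKT2}. Their null edges have the two-out-of-three property. Indeed, one of any two edges of a 2-simplex is $\{0,1\}$ or $\{1,2\}$, and if that edge is null then the simplex is degenerate and its other two edges lie in the same component.

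\begin{lemma}\label{Runital}
If the marking of $M$ has the two-out-of-three property, then $R(M)$ is strongly unital, with space of null edges $\Map^\sharp([1]^\sharp,M)$. If the marking is Serre, then $R(M)$ is split.
\end{lemma}

\begin{proof}
Given a marked map $[1]^\flat\times[k]^\sharp\to M$, two applications of the hypothesis show that the image of an edge $(0,s)\le(1,t)$ is marked if and only if that of $(0,0)\le(1,k)$ is. So $\Map^\sharp([1]^\sharp,M)$ is a union of components of $R(M)_1$. Its preimage in $R(M)_{n+1}$ under the edge $\{j,j+1\}$ is $\Map^\sharp(O,M)$, where $O$ is the block order on $[n+1]$ whose only nontrivial block is $\{j,j+1\}$. The collapse $O\to[n]^\flat$ identifies this preimage with $R(M)_n$, up to equivalence. The last assertion can be checked on the vertices of $R(M)_2$, where it is the Serre property.
\end{proof}

\subsection{A universal property}

We recall Thomason's theorem \cite[Theorem~1.2]{Thomason}. Let $\Phi$ be a diagram of small categories. A $k$-simplex of the Bousfield--Kan homotopy colimit of their nerves consists of a chain $i_0\to\dots\to i_k$ and a chain $x_0\to\dots\to x_k$ in $\Phi(i_0)$. Write $u_j\colon\Phi(i_0)\to\Phi(i_j)$ for the transition functors. Sending the simplex to the chain $(i_j,u_jx_j)_j$ defines a weak equivalence from the homotopy colimit to the nerve of the Grothendieck construction $\int\Phi$.

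We also use the following standard observation. If $\B$ is a small full subcategory of marked simplicial sets and $B'\in\B$, then
\begin{equation}\label{density}
\hocolim_{(B\to M)\in\B_{/M}}\Psi(B)\longrightarrow\Psi(M)
\end{equation}
is an equivalence for $\Psi=\Hom(B',-)$, as each fiber is the nerve of a category with an initial object. Consequently it is an equivalence whenever $\Psi$ is a homotopy colimit of such functors.

Let $O_{p,k}$ be the block order with $p+1$ blocks $[k]^\sharp$, that is, $[p]\times[k]$ ordered lexicographically. Let $J_p(M)$ be the simplicial set $[k]\mapsto\Hom(O_{p,k},M)$. The next lemma is a marked counterpart of the comparison of links with homotopy links by Douteau and Waas \cite{DW}.

\begin{lemma}\label{join}
The maps $[p]^\flat\times[k]^\sharp\to O_{p,k}$ induce a weak equivalence $J_p(M)\to R(M)_p$.
\end{lemma}

\begin{proof}
By \eqref{density} we may assume that $M$ is a finite marked poset $B$. Then $R(B)_p$ is the nerve of the poset $wB^{[p]}$ of chains and pointwise marked relations between them. For $p=0$ the map is an isomorphism. For $p>0$, the simplicial set $J_p(B)$ is exactly the Bousfield--Kan homotopy colimit of the diagram $y\mapsto J_{p-1}(B_{\le y})$ indexed by the poset $B_w$. Moreover, $wB^{[p]}$ is the Grothendieck construction of $y\mapsto w(B_{\le y})^{[p-1]}$. Our map factors as
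\[\hocolim_{y\in B_w}J_{p-1}(B_{\le y})\longrightarrow\hocolim_{y\in B_w}R(B_{\le y})_{p-1}\longrightarrow R(B)_p.\]
The first map is a weak equivalence by induction, and the second by Thomason's theorem.
\end{proof}

For complete Segal spaces in place of reduced 2-Segal spaces, results like the following are due to Mazel-Gee \cite{MG} and Arakawa \cite{Arakawa}.

\begin{proposition}\label{universal}
For every marked simplicial set $M$, the functor $L$ takes the square
\[\begin{tikzcd}
M_w \rar \dar & M \dar\\
R(M_w) \rar & R(M)
\end{tikzcd}\]
to a pushout. Hence $LR(M)$ is naturally the cofiber of $LM_w\to LM$.
\end{proposition}

\begin{proof}
In degree $p$ the four corners are naturally equivalent to $\Hom([p]^\sharp,M)$, $\Hom([p]^\flat,M)$, $J_0(M)$, and $J_p(M)$. By \eqref{density}, with $\B$ the category of block orders, the square for $M$ is a colimit of squares for block orders. So let $M$ be a block order on $[n]$ with blocks $F_0,\dots,F_p$. The marked homotopy equivalence $M\to[p]^\flat$ identifies the square with
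\[\begin{tikzcd}
\coprod_j\Delta[F_j] \rar \dar & \Delta[n] \dar\\
\coprod_j\Delta[0] \rar & \Delta[p].
\end{tikzcd}\]
Mapping into a 2-Segal space turns this square into a pullback, by unitality. The last statement follows because $R(M_w)$ is constant.
\end{proof}

\subsection{CGW pairs}

\begin{definition}
A \emph{CGW pair} $(\D,\A)$ consists of a CGW category $\D$ with a chosen zero object and a full double subcategory $\A$, whose objects are called \emph{acyclic}, such that $0$ is acyclic and no exact sequence has exactly two acyclic terms. It is a \emph{Serre pair} if the outer terms of an exact sequence are acyclic whenever the middle one is. We write $\Pair$ for the category of CGW pairs and double functors preserving the chosen zero object and the acyclic objects.
\end{definition}

Acyclic objects are closed under isomorphism, since an isomorphism $A\cong B$ gives an exact sequence $A\rightarrowtail B\twoheadrightarrow0$. Every square of $\D$ extends to a 3-simplex $x$ of $s_\bullet\D$, in which its corners are $x_{02},x_{03},x_{12},x_{13}$. If three corners are acyclic, then so is $x_{23}$, and hence so is the fourth corner. Thus $\A$ is a CGW category, and the cofiber $\D/\A$ is defined.

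We mark $s_\bullet\D$ by the acyclic objects and write $R(\D,\A)$ for its classification diagram.

\begin{proposition}\label{quotientformula}
There is an equivalence $S_\bullet(\D/\A)\simeq LR(\D,\A)$, natural in the pair.
\end{proposition}

\begin{proof}
Let $M^{(l)}$ be the simplicial set whose $n$-simplices are the chains of $l$ isomorphisms in $S_n\D$, with an edge marked if its objects are acyclic. The colimits of $M^{(l)}$ and of $M^{(l)}_w$ over $[l]\in\Delta^\op$ are $S_\bullet\D$ and $S_\bullet\A$. By Proposition~\ref{universal}, the cofiber $S_\bullet(\D/\A)$ is therefore the colimit of the objects $LR(M^{(l)})$.

By transport, a chain of isomorphisms starting at the boundary of a simplex of $s_\bullet\D$ extends to a chain starting at that simplex. In other words, the source map $M^{(l)}\to M^{(0)}=s_\bullet\D$ is a trivial Kan fibration. It reflects markings, so $R(M^{(l)})\to R(M^{(0)})$ is a levelwise trivial fibration. The diagram $[l]\mapsto R(M^{(l)})$ is thus homotopically constant, with value $R(\D,\A)$.
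\end{proof}

\section{CGW pairs with prescribed classification diagram}\label{resolution}

Let $\Unit$ be the $\infty$-category of pointed, strongly unital simplicial spaces $X$ with $X_0$ connected. By Lemma~\ref{Runital}, the classification diagram of a CGW pair belongs to $\Unit$. Call a CGW category \emph{combinatorial} if its only isomorphisms are identities and each object is the target of finitely many horizontal morphisms. In this section we prove the following result.

\begin{theorem}\label{Rlocalization}
The functor $R\colon\Pair\to\Unit$ is a localization. It restricts to a localization from Serre pairs to split objects, and to one from the pairs $(\D,\D)$ to constant objects. In each case, every object and every morphism of the target is, up to equivalence, the image of one involving only combinatorial CGW categories.
\end{theorem}

We begin by choosing strict models. Let $\Unit^{\mathrm{s}}$ be the category of bisimplicial sets $X$ such that $X_{0,0}$ has a single element $o$ and the simplicial space $[n]\mapsto X_{n,\bullet}$ is strongly unital. Note that $R(\D,\A)$ is such a bisimplicial set.

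\begin{lemma}\label{strictmodels}
The functor $\Unit^{\mathrm{s}}\to\Unit$ is a localization, and is surjective on morphisms up to equivalence. The same holds after restricting to split objects or to constant objects.
\end{lemma}

\begin{proof}
In a model category with functorial factorizations, a full subcategory closed under weak equivalence localizes to a full subcategory of the underlying $\infty$-category, since mapping spaces in both are computed by the same three-arrow zigzags \cite[\S8]{DwK}. We apply this to the pointed bisimplicial sets that represent objects of the given class.

For such an $X$, let $X\to X'$ be a functorial Reedy fibrant replacement, and let $X''\subseteq X'$ consist of the bisimplices all of whose vertices are the base point. The inclusion $X''_0\subseteq X'_0$ is a weak equivalence because $X'_0$ is a connected Kan complex. The inclusion $X''_n\subseteq X'_n$ is the pullback of its $(n+1)$st power along the fibration $X'_n\to(X'_0)^{n+1}$, so it too is a weak equivalence. We obtain natural weak equivalences $X\to X'\leftarrow X''$, and the first lands in $X''$ when $X\in\Unit^{\mathrm{s}}$. So $X\mapsto X''$ is inverse, after localization, to the inclusion of $\Unit^{\mathrm{s}}$. Finally, every morphism is represented by a strict map between Reedy fibrant objects, to which we can apply this functor.
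\end{proof}

\subsection{A marked category}

Fix $X\in\Unit^{\mathrm{s}}$, and let $\mathcal I$ be its category of bisimplices. For $i\in X_{n,k}$, mark a relation $a\le b$ in $[n]$ if the restriction of $i$ to $X_{1,k}$ along it is null. Call the resulting marked poset $[n]^i$, and put
\[B_i=[n]^i\times[k]^\sharp.\]
This defines a diagram of marked posets on $\mathcal I$ whose transition maps preserve and reflect markings. The markings have the two-out-of-three property, are Serre if $X$ is split, and are maximal if $X$ is constant.

Let $\J$ be the category whose objects are all chains $\sigma=(i_0\to\dots\to i_r)$ in $\mathcal I$, and whose morphisms $\sigma\to\sigma'$ are the iterated face operators $d$ with $d\sigma=\sigma'$. The functor $\J\to\mathcal I$ given by $\sigma\mapsto i_0$ does not change homotopy colimits: the homotopy colimit of the restriction of a diagram to $\J$ is the fat realization of its simplicial replacement. Write $B_\sigma=B_{i_0}$, and let
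\[\C=\int_{\sigma\in\J}B_\sigma.\]
A morphism $(\sigma,x)\to(\sigma',x')$ of $\C$ is a morphism $d\colon\sigma\to\sigma'$ such that $d_*x\le x'$. We mark it if this relation is marked in $B_{\sigma'}$. Any chain in $\C$ can be \emph{pushed forward} to a chain in the poset containing its last object, and doing so preserves and reflects markings. So the marking of $\C$ inherits the properties listed above.

The functor from $\C$ to the opposite of the category of finite ordinals and injections is faithful, and each $B_\sigma$ is a finite poset. Therefore:
\begin{itemize}
\item[($\dagger$)] every morphism is epic and has finitely many factorizations, and a composite is an identity only if both factors are.
\end{itemize}

Call a morphism \emph{irreducible} if it is neither an identity nor a composite of two nonidentity morphisms.

\begin{lemma}\label{tree}
The nerve of $\C$ contains a spanning tree $T$, natural in $X$, whose edges are marked and irreducible.
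\end{lemma}

\begin{proof}
The poset $B_o$ is a point $*$, and we take $((o),*)$ as the root. We join each other object to a parent. If $\sigma$ has length $r\ge1$, we join $(\sigma,x)$ to its parent by the morphism $d_r\colon(\sigma,x)\to(d_r\sigma,x)$. If $i\ne o$, an element $x\in B_i$ is the same as a morphism $x\colon o\to i$, and we join $((i),x)$ to its parent by the morphism
\[d_0\colon\bigl((o\xrightarrow{x}i),*\bigr)\longrightarrow\bigl((i),x\bigr).\]
Passing repeatedly to parents always leads to the root, so these edges form a spanning tree.

Each chosen edge has the form $d\colon(\sigma,x)\to(d\sigma,d_*x)$, so it is marked. As $d$ is a single face operator, in any factorization one factor lies over an identity of $\J$. If it is the second, the intermediate element $y$ satisfies $d_*x\le y\le d_*x$. If it is the first, then $x\le y$ and $d_*y\le d_*x$, which forces $y=x$ because $d_*$ is an identity or has a one-point domain. In both cases that factor is an identity.
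\end{proof}

\subsection{Collapsing the objects}

Identifying all vertices of $\C$ would produce a reduced 2-Segal set, but would also create a loop for each edge of $T$. We remove these loops using the pentagon poset $V$, given by $0<a<1$ and $0<b<c<1$.

Let $V'$ be the Hasse diagram of $V$, a circle in its nerve. Map $V'$ to $S^1=\Delta[1]/\partial\Delta[1]$ by sending all five edges to the nondegenerate edge. This map has degree $\pm(3-2)$, so it is a weak equivalence. Hence
\[\Pi=V\cup_{V'}S^1\]
is weakly equivalent to $V$, and is weakly contractible.

Let $W$ be a wedge of copies of $\Pi$, one for each edge $t$ of $T$, and map $T\to W$ by sending $t$ to the edge of $S^1$ in the corresponding copy. Define the marked simplicial set
\[M=\C\cup_{T^\sharp}W^\sharp.\]
Equivalently, let $\E$ be the disjoint union of $\C$ and one copy of $V^\sharp$ for each $t$; this category still satisfies ($\dagger$). There is a surjection $q\colon\E\to M$ that identifies all vertices, and identifies each $t$ with the five irreducible morphisms of its pentagon. It preserves and reflects markings.

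\begin{lemma}\label{lifting}
Let $B$ be a poset with least element $\bot$ and greatest element $\top$. Given a simplicial map $f\colon B\to M$ and a morphism $e$ of $\E$ with $q(e)=f(\bot,\top)$, there is a unique lift $B\to\E$ of $f$ that sends $\bot\le\top$ to $e$.
\end{lemma}

\begin{proof}
First let $B=[n]$. If $e$ is an identity or one of the identified edges, then by ($\dagger$) and irreducibility the simplices with long edge $e$ are just its degeneracies. The same is true of every morphism with the same image as $e$. So the simplices of $M$ with long edge $q(e)$ are the corresponding degeneracies of $q(e)$, and these are distinct. For any other $e$, neither $e$ nor a simplex with long edge $e$ is identified with anything by $q$. This proves the lemma for $[n]$.

In general, for a chain $b_0\le\dots\le b_r$, lift the simplex $f(\bot,b_0,\dots,b_r,\top)$ with long edge $e$ and delete its outer vertices. By uniqueness this rule commutes with the simplicial operators, and any lift must be given by it.
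\end{proof}

\begin{proposition}\label{Gamma}
There is a CGW pair $\Gamma X=(\D_X,\A_X)$, natural in $X$, such that $\D_X$ is combinatorial and $s_\bullet\D_X\cong M$ as marked simplicial sets. It is a Serre pair if $X$ is split, and $\A_X=\D_X$ if $X$ is constant.
\end{proposition}

\begin{proof}
Consider the map \eqref{twosegal} for $M$. Fix a simplex on $\{0,\dots,i,j,\dots,n\}$ and lift it to $\E$. By Lemma~\ref{lifting}, its extensions to an $n$-simplex correspond bijectively to those of its lift, and so do the compatible simplices on $\{i,\dots,j\}$. As the nerve of $\E$ is 2-Segal, so is $M$. The lemma also identifies $I(q(e))$ with the category of factorizations of $e$, which is a finite poset by ($\dagger$).

By Theorem~\ref{known}(2), $PM$ is the double nerve of a double category $\D_X$ with a zero object and unique fillers, and $s_\bullet\D_X\cong M$. By \eqref{threeslices}, its horizontal slices and vertical coslices are finite posets. So (M) holds, and all horizontal and vertical isomorphisms are identities. Uniqueness of fillers shows that a square with two opposite identity sides is an identity square. Thus $\D_X$ has shared isomorphisms and is a combinatorial CGW category.

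Let $\A_X$ be spanned by the marked edges. Every 2-simplex of $M$ lifts to $\E$, so the required closure properties follow from those of the marking of $\C$.
\end{proof}

\subsection{Computing the classification diagram}

For $\sigma\in\J$ with $i_0\in X_{n,k}$, let $\Delta_\sigma$ be the representable bisimplicial set $\Delta[n,k]$. The map $[n]^\flat\times[k]^\sharp\to B_\sigma$ classifies a map $\Delta_\sigma\to R(B_\sigma)$. Using Bousfield--Kan homotopy colimits in each degree, and Thomason's map, we obtain natural pointed maps
\begin{equation}\label{zigzag}
X\xleftarrow{\ \alpha\ }\hocolim_{\J}\Delta_\sigma\xrightarrow{\ \beta\ }\hocolim_{\J}R(B_\sigma)\xrightarrow{\ \gamma\ }R(\C)\xrightarrow{\ \delta\ }R(M)=R\Gamma X.
\end{equation}

\begin{proposition}\label{zigzagequiv}
All four maps in \eqref{zigzag} are equivalences.
\end{proposition}

\begin{proof}
The map $\alpha$ is an equivalence because $X$ is the homotopy colimit of its bisimplices. For the other maps we fix a degree $p$.

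\emph{The map $\beta$.} We may index the homotopy colimits by $\mathcal I$. Projecting away the factor $[k]$ induces equivalences on both diagrams. By Lemma~\ref{join}, it then suffices to show that the inclusions of vertices induce an equivalence
\begin{equation}\label{betareduced}
\hocolim_{i\in\mathcal I}\Hom([p],[n])\longrightarrow\hocolim_{i\in\mathcal I}J_p([n]^i).
\end{equation}
Fix $l$, and let $[m]$ be the order underlying $O_{p,l}$. We have $\hocolim_i\Hom([m],[n])\simeq X_m$. By the definition of $[n]^i$, this equivalence identifies $\hocolim_i\Hom(O_{p,l},[n]^i)$ with the union of components of $X_m$ on which all edges within blocks are null. Since $X$ is strongly unital, the degeneracy $X_p\to X_m$ is an equivalence onto this subspace. So the target of \eqref{betareduced} is the realization of a simplicial space that is constant in $l$, and \eqref{betareduced} is the inclusion of its space of 0-simplices.

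\emph{The map $\gamma$.} Here $R(\C)_p$ is the nerve of the category $w\C^{[p]}$ of chains and pointwise marked transformations. The Grothendieck construction of $\sigma\mapsto wB_\sigma^{[p]}$ is its full subcategory of chains lying over an identity of $\J$. Pushing forward is a retraction onto this subcategory, and there is a natural marked transformation from a chain to its pushforward. So the inclusion is a homotopy equivalence on nerves, and $\gamma$ is an equivalence by Thomason's theorem.

\emph{The map $\delta$.} Apply Lemma~\ref{lifting} to a marked map $f\colon[p]^\flat\times[l]^\sharp\to M$. If $f(\bot,\top)$ lies in $W$, then $f$ lifts to a pentagon, and so factors through $W$. Otherwise $f$ has a unique lift to $\C$. Also, a map to $\C$ that sends $\bot\le\top$ into $T$ factors through $T$, by ($\dagger$) and irreducibility. Hence there is a strict pushout
\[R(M)_p=R(\C)_p\cup_{R(T^\sharp)_p}R(W^\sharp)_p.\]
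The map $R(T^\sharp)_p\to R(\C)_p$ is injective, and both $R(T^\sharp)_p\simeq|T|$ and $R(W^\sharp)_p\simeq|W|$ are weakly contractible. So $\delta$ is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Rlocalization}]
Proposition~\ref{zigzagequiv} gives a natural equivalence $R\Gamma X\simeq X$. We construct a natural map of pairs $\varepsilon\colon\Gamma R(\D,\A)\to(\D,\A)$ that is inverted by $R$.

Put $X=R(\D,\A)$. An element $i\in X_{n,k}$ is a map $[n]\times[k]\to s_\bullet\D$, and by Lemma~\ref{Runital} it preserves the marking of $B_i$. These maps are compatible with the morphisms of $\mathcal I$. Pushing a chain of $\C$ forward and applying the corresponding map therefore defines a marked simplicial map $\C\to s_\bullet\D$. The edges of $T$ push forward to identities, so this map is constant on $T$. Extend it to $M$ by making it constant on $W$. The result corresponds to a double functor $\D_X\to\D$, and this is $\varepsilon$.

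A simplex of $\hocolim\Delta_\sigma$ in bidegree $(p,l)$ consists of a chain $\sigma_0\to\dots\to\sigma_l$ in $\J$ and a product map $g\colon[p]\times[l]\to B_{\sigma_0}$. By the formula for Thomason's map, $R(\varepsilon)\delta\gamma\beta$ sends it to the composite of $g$ with $B_{\sigma_0}\to s_\bullet\D$. That is,
\[R(\varepsilon)\,\delta\gamma\beta=\alpha,\]
so $R(\varepsilon)$ is an equivalence.

By Lemma~\ref{strictmodels}, $\Gamma$ induces a functor from $\Unit$ to the localization of $\Pair$, and we have shown that it is inverse to $R$. By Lemma~\ref{Runital} and Proposition~\ref{Gamma}, both functors restrict to the subcategories in the statement. The last assertion follows by applying $\Gamma$ to strict representatives.
\end{proof}

\section{Pointed stable double Segal spaces as quotients}\label{quotients}

A reduced 2-Segal space is strongly unital only if the component of its zero object is contractible. To reach all reduced 2-Segal spaces, we show that every simplicial space is $L$-equivalent to a strongly unital one.

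\subsection{Partitions}

Let $\Theta$ be the simplicial set in which $\Theta_n$ is the set of partitions of $[n]$, with simplicial operators given by taking preimages. It has one vertex and one nondegenerate edge $u$, and it is strongly unital.

\begin{lemma}\label{theta}
We have $L\Theta\simeq*$.
\end{lemma}

\begin{proof}
Adjoining a new least element as a singleton block defines a section of the projection $\Theta([0]\star-)\to\Theta$. The source of this projection has an extra degeneracy, so its realization is $\Theta_0$. Thus $|\Theta|$ is contractible.

Let $X=L\Theta$. Using the section, the unit $\Theta\to X$ factors through the Segal space $H=X([0]\star-)$. The partition $\{0,2\}\sqcup\{1\}$ shows that the image of $u$ in $H$ squares to an identity. Hence $\Theta\to H$ factors through the subobject $H'$ of simplices all of whose edges are equivalences. This is a groupoid object in spaces, so it is the \v{C}ech nerve of $H_0\to|H'|$ \cite[Corollary~6.1.3.20]{HTT}. Therefore
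\[\Map(\Theta,H')\simeq\Map(\Theta_0,H_0)\times_{\Map(\Theta_0,|H'|)}\Map(|\Theta|,|H'|)\simeq H_0,\]
and every map $\Theta\to H'$ factors through the point. So the unit of $\Theta$ factors through the point, and by adjunction so does the identity of $L\Theta$.
\end{proof}

Let $j^*$ be the functor that forgets degeneracies. Its left adjoint is given by
\[(j_!Z)_n=\coprod_{[n]\twoheadrightarrow[p]}Z_p;\]
see \cite[\S5]{GKT2}. The simplicial set $U=j_!(*)$ is the nerve of the monoid $\{1,u\}$ with $u^2=u$, and is the subset of $\Theta$ consisting of the partitions into intervals. Applying $j_!j^*$ to the map $X_0\to X$ from the constant simplicial space gives a map $X_0\times U\to j_!j^*X$. We define
\[GX=j_!j^*X\cup_{X_0\times U}(X_0\times\Theta).\]
The counit $j_!j^*X\to X$ and the projection $X_0\times\Theta\to X_0$ induce a natural map $GX\to X$.

\begin{proposition}\label{G}
For every simplicial space $X$, the simplicial space $GX$ is strongly unital with $(GX)_0=X_0$, and $GX\to X$ is an $L$-equivalence.
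\end{proposition}

\begin{proof}
There is a map $GX\to\Theta$ whose fiber is $X_p$ over a partition into $p+1$ intervals, and $X_0$ over any other partition. Degeneracy maps act as identities on these fibers. As $\Theta$ is strongly unital, so is $GX$.

The map $GX\to X$ factors as
\[GX\longrightarrow j_!j^*X\cup_{X_0\times U}X_0\longrightarrow X.\]
The first map is a pushout of $X_0\times\Theta\to X_0$, so it is an $L$-equivalence by Lemma~\ref{theta}. The second is a natural transformation between colimit-preserving functors of $X$, so we may assume that $X=\Delta[n]$.

Then $j_!j^*X$ is the nerve of the category $[n]^+$ obtained from $[n]$ by adjoining a new identity at each object. Mark its endomorphisms, so that $([n]^+)_w=X_0\times U$. The projection $\pi\colon[n]^+\to[n]^\flat$ has a section $s$, and the old identities form a marked natural transformation $\id\Rightarrow s\pi$. So $\pi$ is a marked homotopy equivalence. It identifies the bottom row of the square in Proposition~\ref{universal}, for $M=[n]^+$, with $X_0\to X$. That proposition now says exactly that the second map is an $L$-equivalence.
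\end{proof}

\subsection{Proof of the quotient theorem}

For Serre pairs we need one more observation. The two facts about $j_!$ in its proof are from \cite[\S5]{GKT2}.

\begin{lemma}\label{split}
If $X$ is split, then so is $LX$. A reduced 2-Segal space $X$ is split if and only if $PX$ satisfies \textup{(C2)}.
\end{lemma}

\begin{proof}
In a split simplicial space, the null edges of an $n$-simplex partition $[n]$ into intervals. The simplices without null edges form a semisimplicial space $Z$, and strong unitality gives $X\simeq j_!Z$. Conversely, every $j_!Z$ is split.

If $Z$ is 2-Segal, then so is $j_!Z$. Indeed, the map \eqref{twosegal} for $j_!Z$ lies over the corresponding bijection for $U$. Over a surjection $\rho\colon[n]\to[p]$ it is the map \eqref{twosegal} for $Z$ and the indices $\rho(i),\rho(j)$ if these are distinct, and an identity otherwise.

Now let $Z\to Z'$ be the reflection of an arbitrary $Z$ into reduced 2-Segal semisimplicial spaces. Since $j^*$ preserves reduced 2-Segal objects, $j_!Z\to j_!Z'$ is an $L$-equivalence. Its target is reduced and 2-Segal, so $Lj_!Z\simeq j_!Z'$ is split.

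For the second assertion, if $X\simeq j_!Z$ is reduced then $I(0)_0\simeq Z_0$ is contractible. Conversely, (C2) makes $X$ strongly unital by Lemma~\ref{zeromono} and unitality. It also shows that every 2-simplex with null long edge lies in the component of the constant one, so $X$ is split.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainB}]
By Proposition~\ref{quotientformula} and Theorem~\ref{known}(1), the quotient functor is identified with the composite
\[\Pair\xrightarrow{\ R\ }\Unit\xrightarrow{\ L\ }\Seg.\]
Let $\mathcal S$ be the $\infty$-category of all pointed simplicial spaces with connected space of vertices. Pointed and unpointed maps into a reduced simplicial space agree. So $\Seg$ is a reflective full subcategory of $\mathcal S$, and $L\colon\mathcal S\to\Seg$ is a localization. By Proposition~\ref{G}, the inclusion $\Unit\subseteq\mathcal S$ and the functor $G\colon\mathcal S\to\Unit$ become mutually inverse after the $L$-equivalences are inverted. Hence $L\colon\Unit\to\Seg$ is a localization.

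By Theorem~\ref{Rlocalization}, $R$ is a localization, and every morphism of $\Unit$ is equivalent to the image of a morphism of pairs. Thus a functor on $\Unit$ inverts the $L$-equivalences if and only if its composite with $R$ inverts the $LR$-equivalences. It follows that $LR$ is a localization, proving (1).

By Lemma~\ref{split}, the reduced 2-Segal spaces satisfying (C2) form a reflective full subcategory of the split objects of $\Unit$, with reflection $L$. The same argument, using the Serre case of Theorem~\ref{Rlocalization}, proves (2).
\end{proof}

\section{Consequences for $K$-theory}\label{Ktheory}

For a pointed stable double Segal space $Y$, put $K(Y)=\Omega|S_\bullet Y|$. When $Y=N^\square\D$, this is the $K$-theory space $K(\D)$ of \cite{CZ}, by \cite[\S8]{BSZ}.

\begin{corollary}\label{Kres}
Every pointed stable double Segal space $Y$ is a quotient $\D/\A$ in which $\D$ is combinatorial, $K(\A)$ is contractible, and the quotient map induces an equivalence $K(\D)\simeq K(Y)$. If $Y$ satisfies \textup{(C2)}, the pair can be taken to be a Serre pair.
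\end{corollary}

\begin{proof}
Let $X=S_\bullet Y$. By Theorem~\ref{Rlocalization}, choose a pair with $\D$ combinatorial and $R(\D,\A)\simeq GX$; if (C2) holds, choose instead a Serre pair with $R(\D,\A)\simeq X$. In both cases $\D/\A\simeq Y$. As $\A$ has only identity isomorphisms,
\[|S_\bullet\A|=|s_\bullet\A|=R(\D,\A)_0\simeq X_0\simeq*.\]
Realization, as a functor from $\Seg$ to pointed spaces, is left adjoint to the \v{C}ech nerve of the base point. So it preserves cofibers, and $|S_\bullet\D|\to|S_\bullet Y|$ is an equivalence.
\end{proof}

Our last result is a counterpart, on the level of homotopy theories, of McDuff's theorem that every connected space is the classifying space of a discrete monoid \cite{McDuff}.

\begin{corollary}
The functor $\D\mapsto|S_\bullet\D|$ exhibits the $\infty$-category of pointed connected spaces as the localization, at the $K$-theory equivalences, of the category of CGW categories with a chosen zero object.
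\end{corollary}

\begin{proof}
The simplicial space $R(\D,\D)$ is constant with value $|s_\bullet\D|$, and the trivial fibrations in the proof of Proposition~\ref{quotientformula} give $|s_\bullet\D|\simeq|S_\bullet\D|$. Now apply the constant case of Theorem~\ref{Rlocalization}.
\end{proof}

\begin{remark}
As in \cite{BSZ}, we have not imposed axiom (A) of \cite{CZ}, which forces $K_0$ to be abelian. This omission is necessary for Theorem~\ref{mainB}. The group $K_0(\D/\A)$ is a quotient of $K_0(\D)$, whereas the nerve of a group is a reduced 2-Segal set having that group as its $K_0$.
\end{remark}

\end{document}
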